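\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gexp}{\operatorname{ge}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Unramified extensions via a single pullback]
{Unramified extensions via a pullback with prescribed fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse Galois problem; unramified extensions; universally ramified
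primes; rational pullback}

\begin{abstract}
K\"onig, Neftin and Sonn gave a group theoretic criterion under which a regular
Galois extension of $K(t)$ can be replaced by one with small inertia groups and
no universally ramified primes. We give a simpler proof, over every number field
$K$. It rests on one explicit change of variable, which removes two branch points
of coprime indices and leaves any given finite set of specializations unchanged.
We also recover their eight almost simple groups as Galois groups of unramified
extensions of quadratic fields.
\end{abstract}
\maketitle

\section{Introduction}

The unramified abelian extensions of a number field are described by its class
group. For a nonabelian finite group $G$, it is already difficult to find a number
field of small degree with an unramified $G$-extension. The usual method starts
from a tame $G$-extension of $\qq$ whose ramification indices divide $d$, and
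absorbs the ramification in a field of degree $d$. The inertia groups generate
$G$, so $d$ is at least the \emph{generator exponent} $\gexp(G)$, the least $m$
such that $G$ is generated by elements of order dividing $m$. K\"onig, Neftin and
Sonn \cite{KNS} asked whether this bound is attained:

\begin{ques}\label{ques}
Does every finite group $G$ occur as the group of a tame Galois extension of
$\qq$ whose ramification indices divide $\gexp(G)$?
\end{ques}

Extending work of K\"onig--Rabayev--Sonn \cite{KRS}, they gave a positive answer
for
\begin{equation}\label{equ:list}
\begin{gathered}
A_5,\quad PSL_2(7),\quad PSL_2(11),\quad M_{11},\quad PSL_3(3),\\
PGL_2(7),\quad PSp_4(3).2,\quad PSp_6(2).
\end{gathered}
\end{equation}
Their main criterion \cite[Theorem 4.4]{KNS} concerns a regular $G$-extension
$N/K(t)$ with exactly two ramification indices $e_1,e_2$ not dividing $\gexp(G)$.
Suppose that these are coprime and that the two inertia groups are
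self-centralizing. The criterion then yields a regular $G$-extension whose indices
all divide $\gexp(G)$, and for which no prime is \emph{universally ramified}, that
is, ramified in every specialization.

The proof in \cite{KNS}, the only one we know of, removes the two branch points by
two successive twisted Kummer pullbacks. It follows the residue fields at both
points through both steps, and chooses the second twist according to the primes
which ramify after the first.

In this paper we reprove the criterion (Theorem \ref{main}) without following any
residue fields through the construction. First, $N/K(t)$ itself has no universally
ramified primes. This is seen one prime at a time (Lemma \ref{local}), and is
witnessed by the specializations at a finite set $A$. Next, with the two branch
points at $0$ and $\infty$, we substitute
\[
t=\frac{(v+q(v))^{n+1}}{v^n},\qquad
q(v)=\lambda\prod_{a\in A}(v-a)^{e_2},
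\]
where $e_2\mid n$ and $e_1\mid n+1$. This removes both branch points. It fixes
every point of $A$, so the witnesses survive. For small $\lambda$ it is close to
the identity, so the Galois group survives too (Lemma \ref{pullback}). The
substitution makes no use of the centralizer hypothesis. It therefore also applies
to $M_{11}$, for which \cite{KNS} needs a separate construction.

The new ingredient is Lemma \ref{pullback}. Lemma \ref{local} combines the use of
centralizers in \cite{KNS} with an argument of K\"onig for passing from a branch
point to nearby points \cite[proof of Theorem 4.1]{Kfree}. We prove it in full,
over the maximal unramified extension of a local field, where the argument is
short. Lemma \ref{pullback} is related to the fact that a projective line with two
stacky points of coprime orders is simply connected and satisfies strong
approximation, see \cite[Lemma 3.6 and Theorem 3.7]{San} and also \cite{BP}. We do
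not use these results. Rational pullbacks in general are studied in \cite{DKLN}.

The proof of the criterion is contained in Section \ref{sec:crit}. For
completeness, the last two subsections deduce the number field statements
\cite[Theorem 4.3 and Proposition 4.5]{KNS}. The results of \cite{KNS} on ample
fields and wreath products are not considered here.

\section{Setup and standard facts}

\subsection*{Specializations and pullbacks}
Let $K$ be a number field; by a prime we mean a finite prime. A $G$-extension is a
Galois extension with group $G$, and $N/K(t)$ is \emph{$K$-regular} if $K$ is
algebraically closed in $N$. If $a\in\pp^1(K)$ is not a branch point, the
\emph{specialization} $N_a/K$ is the residue extension at a place of $N$ over $a$.

The \emph{pullback} of $N/K(t)$ along a nonconstant rational function
$t=\varphi(v)$ is $N(v)/K(v)$. Its inertia groups at a point $b$ embed into those
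of $N/K(t)$ at $\varphi(b)$. If $b\in K$ and $\varphi(b)$ is not a branch point of
$N/K(t)$, then
\begin{equation}\label{equ:fibre}
N(v)_b=N_{\varphi(b)}.
\end{equation}

\subsection*{Two classical lemmas}
The first holds for number fields and for function fields, cf.\
\cite[Theorem 3.9.1]{St}.

\begin{lemma}[Abhyankar]\label{abh}
Let $L/F$ be a finite Galois extension which is tame of ramification index $e$ at
a place $\fp$, and let $M/F$ be finite. Then $LM/M$ is unramified at each place of
$M$ over $\fp$ whose ramification index in $M/F$ is divisible by $e$.
\end{lemma}

The second expresses the fact that the splitting field of a separable polynomial
over $K_\fp$ is unchanged by small perturbations, cf.\ \cite[Proposition 2.1]{PV}.

\begin{lemma}[Krasner]\label{kra}
Let $N/K(t)$ be a finite Galois extension and $\fp$ a prime of $K$. The non-branch
points $a\in\pp^1(K)$ for which $N_a/K$ is unramified at $\fp$ form a
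$\fp$-adically open set.
\end{lemma}

\begin{defi}[\cite{BSS}]
The set $U(N/K(t))$ of \emph{universally ramified primes} consists of the primes
of $K$ which ramify in $N_a/K$ for all non-branch points $a\in K$.
\end{defi}

By Lemma \ref{kra}, it makes no difference whether $a=\infty$ is allowed. Hence
$U(N/K(t))$ is unchanged by fractional linear transformations of $t$ over $K$.

\section{Pullback and specialization of regular extensions}

\subsection{The criterion}\label{sec:crit}
For $d=\gexp(G)$, the following theorem gives \cite[Theorem 4.4]{KNS}. We write
$C_G(I)$ for the centralizer of $I$ in $G$.

\begin{thm}\label{main}
Let $d\geq1$, and let $N/K(t)$ be a $K$-regular $G$-extension with branch points
$t_1,\ldots,t_r$. Let $I_i$ be an inertia group at $t_i$, of order $e_i$. Suppose
that $e_1$ and $e_2$ are exactly the indices not dividing $d$, that
$\gcd(e_1,e_2)=1$, and that $C_G(I_i)=I_i$ for $i=1,2$.

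Then $U(N/K(t))=\emptyset$, and there is a $K$-regular $G$-extension $N'/K(v)$
with $U(N'/K(v))=\emptyset$ whose ramification indices all divide $d$.
\end{thm}

The proof uses two lemmas, one for the centralizers and one for coprimality.

\begin{lemma}\label{local}
Let $N/K(t)$ be a $G$-extension, and $I$ an inertia group of order $e$ at a
$K$-rational point. If $C_G(I)=I$, then every prime in $U(N/K(t))$ divides $e$.
\end{lemma}

\begin{proof}
Move the point to $t=0$. Let $\fp\nmid e$, and let $k$ be the maximal unramified
extension of $K_\fp$. By Hensel's lemma, $k$ contains the group $\mu_e$ of all
$e$-th roots of unity, and every unit of $k$ is an $e$-th power. As $K$ contains a
uniformizer of $k$, we have $k^\times=K^\times(k^\times)^e$.

Put $L=N\cdot k((t))$. Then $D=\Gal(L/k((t)))$ is a subgroup of $G$, and we may
take its inertia group to be $I$. The tame character $I\cong\mu_e$ is
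$D$-equivariant and $\mu_e\subset k$, so $D\subseteq C_G(I)=I$. Thus $L/k((t))$ is
totally ramified of degree $e$, that is, $L=k((z))$ with $t=cz^e$ and
$c\in k^\times$. After rescaling $z$, we may assume $c\in K^\times$.

Since $N(z)\subset k((z))$, the pullback $N(z)/K(z)$ is unramified at $z=0$, and
its specialization there lies in $k$. By Lemma \ref{kra} and \eqref{equ:fibre},
the field $N(z)_b=N_{cb^e}$ is unramified at $\fp$ for all $\fp$-adically small
$b\in K^\times$.
\end{proof}

\begin{lemma}\label{pullback}
Let $N/K(t)$ be a $K$-regular $G$-extension whose ramification indices
$e_1,e_2\geq1$ at $0,\infty$ are coprime, and whose other indices divide $d$. Let
$A\subset K^\times$ be a finite nonempty set of non-branch points. Then there is a
$K$-regular $G$-extension $N'/K(v)$, unramified at the points of $A$, whose
indices all divide $d$ and such that $N'_a=N_a$ for all $a\in A$.
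\end{lemma}

\begin{proof}
Choose $n\geq1$ with $e_2\mid n$ and $e_1\mid n+1$. For a rational number
$\lambda>0$, let $N'=N(v)$ be the pullback along
\[
t=\varphi(v)=\frac{(v+q(v))^{n+1}}{v^n},\qquad
q(v)=\lambda\prod_{a\in A}(v-a)^{e_2}.
\]
For $a\in A$ we have $\varphi(a)=a$, and hence $N'_a=N_a$ by \eqref{equ:fibre}.

The zeros of $\varphi$ have orders divisible by $n+1$, and hence by $e_1$. Its
poles are $0$ and $\infty$, of orders $n$ and $(n+1)\deg q-n$, both divisible by
$e_2$. By Lemma \ref{abh}, none of these points ramifies in $N'$. So all
ramification indices of $N'/K(v)$ divide $d$.

Finally, embed $K$ in $\cc$, and let $Y$ be $\cc^\times$ minus the branch points
of $N/K(t)$. Fix $a\in A$ and loops $\gamma_1,\ldots,\gamma_s$ generating
$\pi_1(Y,a)$. As $\lambda\to0$, the map $\varphi$ tends to the identity uniformly
on these loops, and it always fixes $a$. So for small $\lambda$, each
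$\varphi\circ\gamma_j$ is a loop in $Y$ homotopic to $\gamma_j$, and
$\varphi_*\colon\pi_1(\varphi^{-1}(Y),a)\to\pi_1(Y,a)$ is onto. The connected
$G$-cover of $Y$ defined by $N$ therefore remains connected after pullback. This
means that $N'/K(v)$ is a $K$-regular $G$-extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of $e_1,e_2$ occurs only once among the indices. Since $\Gal(\overline K/K)$
permutes the branch points and preserves their indices, $t_1$ and $t_2$ are
$K$-rational. Move them to $0$ and $\infty$. No prime divides both $e_1$ and
$e_2$, so $U(N/K(t))=\emptyset$ by Lemma \ref{local}.

Take any non-branch point $a_0\in K^\times$. For each of the finitely many primes
$\fp$ which ramify in $N_{a_0}$, take $a_\fp\in K^\times$ with $N_{a_\fp}$
unramified at $\fp$. Apply Lemma \ref{pullback} to the set $A$ consisting of $a_0$
and the $a_\fp$. Every prime is unramified in $N'_a=N_a$ for some $a\in A$, so
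$U(N'/K(v))=\emptyset$.
\end{proof}

\begin{remark}\label{rem}
The second paragraph of this proof does not involve centralizers. Thus $N'$ exists
whenever $N/K(t)$ is a $K$-regular $G$-extension satisfying:
\begin{itemize}
\item[$(*)_d$] $U(N/K(t))=\emptyset$, and all ramification indices divide $d$,
except possibly at two $K$-rational points whose indices are coprime.
\end{itemize}
The index $1$ is allowed here, so this includes the case of a single exceptional
$K$-rational point of arbitrary index.
\end{remark}

\subsection{Passing to number fields}
This step is standard, and we follow \cite[Lemma 2.1 and Theorem 4.3]{KNS}. It
uses two facts about a $K$-regular $G$-extension $N/K(t)$.
\begin{itemize}
\item[i)] (Beckmann \cite[Proposition 4.2]{Be}.) There is a finite set $S_0$ of
primes such that, in every specialization, the ramification index of a prime
outside $S_0$ divides some ramification index of $N/K(t)$.
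\item[ii)] (Hilbert irreducibility with weak approximation
\cite[Chapter 3]{Ser}.) For a finite set $S$ of primes, the specializations at the
points of any nonempty $S$-adically open subset of $K$ include infinitely many
linearly disjoint $G$-extensions.
\end{itemize}

\begin{cor}\label{cor}
Let $G\neq1$ and $d\geq2$, and suppose that some $K$-regular $G$-extension
satisfies $(*)_d$, for example one as in Theorem \ref{main}. Let $S$ be a finite
set of primes. Then:
\begin{itemize}
\item[a)] Infinitely many tame $G$-extensions $F/K$ are unramified at $S$ and have
all ramification indices dividing $d$.
\item[b)] For each such $F$, there are infinitely many $M/K$ of degree $d$,
unramified at $S$, such that $FM/M$ is a $G$-extension unramified at all primes.
If $d$ is even, $M$ can be taken totally imaginary.
\end{itemize}
\end{cor}

\begin{proof}
For a), take $N'$ as in Remark \ref{rem}. Add to $S$ the primes dividing $|G|$ and
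the set $S_0$ attached to $N'$. By Lemma \ref{kra} and weak approximation, $N'_a$
is unramified at $S$ for all $a$ in a nonempty $S$-adically open set. Now apply i)
and ii).

For b), pick a prime $\fq\notin S$ which is unramified in $F$. By weak
approximation, choose a monic $h\in K[X]$ of degree $d$ which is Eisenstein at
$\fq$ and at the primes ramified in $F$, and which splits completely at the primes
in $S$. For even $d$, require also that $h$ has no root at any real place. Then
$M=K[X]/(h)$ is totally ramified at $\fq$, and hence linearly disjoint from $F$.
By Lemma \ref{abh}, $FM/M$ is unramified. Varying $\fq$ gives infinitely many $M$.
\end{proof}

Applied directly to any $K$-regular $N/K(t)$ with $U(N/K(t))=\emptyset$, the
argument for a) gives $G$-extensions in which each ramification index divides one
of those of $N/K(t)$. This is \cite[Theorem 4.3]{KNS}.

\subsection{Examples}
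We now recover \cite[Proposition 4.5]{KNS}. The explicit covers below, their
ramification indices and the stated discriminants are quoted from the literature,
where many were obtained by computer. For centralizers and group isomorphisms see
\cite{Atlas}.

\begin{prop}
Let $G$ be one of the groups \eqref{equ:list} and $S$ a finite set of prime
numbers. Then infinitely many tame $G$-extensions of $\qq$ are unramified at $S$
and have all ramification indices at most $2$. Moreover, infinitely many quadratic
fields unramified at $S$ have a $G$-extension which is unramified at all finite
and infinite places.
\end{prop}

\begin{proof}
By Corollary \ref{cor}, it suffices to give a $\qq$-regular $G$-extension
satisfying $(*)_2$. We write $U$ for its set of universally ramified primes.

\smallskip
\emph{The group $PGL_2(7)$.} Theorem \ref{main} applies to the cover with indices
$(7,6,2)$, see e.g.\ \cite{KSL}, since the cyclic subgroups of orders $7$ and $6$
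are self-centralizing.

\smallskip
\emph{The groups $PSp_4(3).2$ and $PSp_6(2)$.} Theorem \ref{main} applies to the
rigid triples of orders $(2,8,9)$ and $(2,7,9)$ used in \cite{KNS}. One can also
avoid these triples by Noether's classical construction, as the two groups are
$W(E_6)$ and $W(E_7)/\{\pm1\}$. Let either Weyl group $W$ act on $\mathbb A^m$ by
its reflection representation. Then $\mathbb A^m/W\cong\mathbb A^m$ over $\qq$ by
\cite{Ch}. Let $y$ be the image of a rational point with trivial stabilizer, and
restrict the quotient map to a general rational line through $y$. By Zariski's
theorem, loops in such a line generate the fundamental group of the complement of
the branch locus. We thus obtain a $\qq$-regular $W$-extension. Its specialization
at $y$ is trivial, so $U=\emptyset$. Stabilizers of order greater than $2$ occur
only in codimension at least $2$, so all finite branch points have index $2$. For
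$E_7$, pass to the fixed field of $-1$.

\smallskip
\emph{The groups $M_{11}$, $A_5$ and $PSL_2(11)$.} In each case the largest
inertia group is self-centralizing, so that Lemma \ref{local} leaves at most two
primes to check.

The $M_{11}$-extension of \cite[Theorem 1]{K11} has indices $(5,3,2,2)$, so
$U\subseteq\{5\}$. Its specialization at $1/8$ ramifies only at $2$, $3$ and $97$
\cite[Section 4]{K11}.

For $A_5$, take $X^5-10X^3+25X-24+t(X^2-3X+9)$ from \cite[Theorem 3.1]{KRS}. The
indices are $(3,2,2,2)$, so $U\subseteq\{3\}$. At $t=1$ the polynomial is
separable modulo $3$.

For $PSL_2(11)$, take the polynomial
\begin{multline*}
X^{11}-3X^{10}+7X^9-25X^8+46X^7-36X^6+60X^4\\
-121X^3+140X^2-95X+27+tX^2(X-1)^3
\end{multline*}
from \cite[Appendix]{MM}, as in \cite{KNS}. The indices are $(6,2,2,2)$, so
$U\subseteq\{2,3\}$. Its value $f$ at $t=2$ is separable modulo $2$ and modulo
$3$.\footnote{Modulo $2$ we have $f'=(X+1)^{10}$ and $f(1)=1$. Modulo $3$ we have
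$f'(0)=1$ and $f+Xf'=Xg$ with $g=X^8-X^6-X^2-1$. Moreover,
$f'\equiv X^2(X^5+1)\bmod g$, which is coprime to $g$.}

\smallskip
\emph{The groups $PSL_2(7)$ and $PSL_3(3)$.} Here \cite{KRS} provides covers whose
indices all equal $2$. For $PSL_2(7)$, the polynomial in
\cite[proof of Theorem 3.2]{KRS} is $g+th$, where
\begin{align*}
g&=X^7-10X^6+163X^4-333X^3+191X^2-12X-1,\\
h&=X^2(X-1)(X^2-5X+5).
\end{align*}
The discriminant of $g$ is $23^2\cdot254106319^2$, which leaves two primes $p$ to
consider. The resultant of $g$ and $h$ is $\pm29^2$, so they are coprime modulo
$p$. A multiple root of $g+ah$ modulo $p$ therefore determines $a$, and it is a
root of $g'h-gh'$, which has degree $11$. As $p>11$, some $g+ah$ with $a\in\zz$ is
separable modulo $p$.

For $PSL_3(3)$, take the monic polynomial of \cite[Lemma 3.4]{KRS}. By
\cite[proof of Theorem 3.5]{KRS}, its specialization at $1$ is unramified at $2$,
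$3$ and $12491$, and its discriminant is $2^{18}\,3^{12}\,12491^6\,P(t)^4$ for an
explicit sextic $P\in\zz[t]$. Since $P(0)=-2^2\cdot3^{15}\cdot23$, only the prime
$23$ remains. The leading coefficient $36\cdot31171328$ of $P$ is prime to $23$,
so $P$ has at most six roots modulo $23$. Hence $U=\emptyset$.
\end{proof}

\end{document}
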